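\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newcommand{\kk}{\Bbbk}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sa}[1]{S\langle #1\rangle}
\newcommand{\Sb}[1]{S\{#1\}}
\newcommand{\Pa}[1]{P\langle #1\rangle}
\newcommand{\Pb}[1]{P\{#1\}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{Lemma}{Lemma}[section]
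\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Totally acyclic $Q$-shaped diagrams and dual numbers]
{Acyclic and totally acyclic $Q$-shaped diagrams by way of the dual numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J{\o}rgensen proved that a commutative noetherian ring is Gorenstein
precisely when its acyclic $Q$-shaped diagrams of projective, injective, or flat
modules are totally acyclic, provided that the Serre functor of $Q$ moves some
object. We give a short proof.

\medskip\noindent
The main step is to tensor an acyclic chain complex with a complete projective
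resolution over the ring of dual numbers. This produces an acyclic $Q$-shaped
diagram from which the cokernels of the complex are recovered as direct summands.
The same construction serves all three classes of modules.

\medskip\noindent
The proof also shows that the hypothesis on the Serre functor can be replaced by
faithfulness of the pseudoradical, and by nothing weaker.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An acyclic chain complex of projective, injective, or flat modules is totally
acyclic if it remains acyclic under certain $\Hom$ or tensor functors. Iyengar and
Krause discovered that, among commutative noetherian rings, the Gorenstein rings
are those for which this is automatic \cite[cor.\ 5.5]{IK}. They assumed a
dualising complex, which is now known to be unnecessary; see \cite{CK} and
\cite[thm.\ 19.5.25]{CFH}.

Holm and J{\o}rgensen extended the result from chain complexes to $Q$-shaped
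diagrams. Let $\kk$ be a noetherian hereditary commutative ring and let $Q$ be a
$\kk$-linear category as in Section \ref{subsec:notation}, with Serre functor $\BS$
and pseudoradical $\fr$. Our purpose is to give a short proof of their theorem.

\begin{ThmIntro}[{\cite[thm.\ B]{HJ26}}]
\label{thm:A}
Suppose that $\BS q\neq q$ for some object $q$ of $Q$. For a commutative noetherian
$\kk$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is Gorenstein.
\item $\Hom_A(X,L)$ is acyclic for each projective $A$-module $L$ and each acyclic
$Q$-shaped diagram $X$ of projective $A$-modules.
\item $\Hom_A(J,X)$ is acyclic for each injective $A$-module $J$ and each acyclic
$Q$-shaped diagram $X$ of injective $A$-modules.
\item $J\otimes_AX$ is acyclic for each injective $A$-module $J$ and each acyclic
$Q$-shaped diagram $X$ of flat $A$-modules.
\end{enumerate}
\end{ThmIntro}

This contains the corresponding theorem for $N$-complexes, \cite[thm.\ A]{HJ26}.
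Liang showed that some hypothesis on $Q$ is needed \cite[exa.\ 3.16]{Liang}. A small
addition to our proof identifies the exact one.

\begin{ThmIntro}
\label{thm:B}
Make no assumption about the action of $\BS$ on objects. Conditions
\textup{(i)--(iv)} of Theorem \ref{thm:A} are equivalent for every commutative
noetherian $\kk$-algebra $A$ if and only if no non-zero element of $\kk$ annihilates
$\fr$.
\end{ThmIntro}

If $\kk$ is a domain, the condition just says $\fr\neq0$. It holds, for instance,
when the $Q$-shaped diagrams are the differential modules, a case not covered by
Theorem \ref{thm:A}.

The difficulty in Theorem \ref{thm:A} is to turn chain complexes into diagrams. In
\cite{HJ26} this is done by two functors obtained from the Special Adjoint Functor
Theorem. Cotorsion pairs and semiprojective and semiinjective complexes are then
used to determine their values and to show that they preserve and reflect
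acyclicity, and each functor is compared with $\Hom$ or tensor functors. Liang
\cite[thm.\ A]{Liang} uses the same adjoint functors to treat diagrams of projective
modules over arbitrary algebras.

We replace all this by the formula
\[
  X=\Pa{q}\otimes_RC,\qquad R=\kk[\eps]/(\eps^2).
\]
Here $C$ is an acyclic chain complex, $\Pa{q}$ is a complete projective resolution of
a stalk functor $\Sa{q}$, and $\eps$ acts on both by the differential. Two
observations make the formula work.
\begin{itemize}
\item $\Pa{q}$ is projective over $Q$, and its values are projective over $R$. This
makes $X$ acyclic and controls its values.
\item Total acyclicity of $C$ depends only on its cokernels, and these are direct
summands of a single module $\Sb{q}\otimes_QX$. So the construction need not be
shown to reflect acyclicity, or to commute with any $\Hom$ functor.
\end{itemize}

As in \cite{HJ26}, we take as known the theorem for chain complexes and the
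homological criterion for acyclicity from \cite{HJ22}. No result of \cite{HJ26} or
\cite{Liang} is used, but several ideas come from earlier work. The passage from
diagrams to complexes by a complete resolution is due to Jasso
\cite[sec.\ 2.4.3]{Jasso}, and Section \ref{sec:complete} is a condensed tensor
version of its use in \cite{HJ26}. The functor $\Pa{q}\otimes_R-$ is an ungraded
relative of the left adjoint in \cite{HJ26}. Liang \cite[thm.\ B]{Liang} showed that
the modules $\Sb{q}\otimes_QX$ detect total acyclicity in the projective case.
Viewing a complex as an $R$-module is the compression of \cite[1.3]{ABI}, also
familiar from \cite[thm.\ 2.7]{BM}. A related tensor construction is used for
another purpose by Zhang and Dai \cite[sec.\ 8]{ZD}, following C.~Zhang.

Section \ref{sec:preliminary} states the two quoted theorems and two elementary
lemmas. Section \ref{sec:complete} turns diagrams into complexes, and Section
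\ref{sec:functor} turns complexes into diagrams. Section \ref{sec:proof} deduces
Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Example: $3$-complexes}

When the $Q$-shaped diagrams are the $3$-complexes, the minimal choice of $\Pa{q}$
has the value $R$ at every vertex. Writing $C$ also for $\bigoplus_iC_i$, we get
\[
  X=\cdots\longrightarrow C\xrightarrow{\ \partial\ }C\xrightarrow{\ \id\ }C
  \xrightarrow{\ \partial\ }C\xrightarrow{\ \partial\ }C\xrightarrow{\ \id\ }C
  \xrightarrow{\ \partial\ }C\longrightarrow\cdots
\]
with $q$ between two consecutive copies of $\partial$. The module $\Sb{q}\otimes_QX$
is the cokernel of the arrow ending at $q$, that is, $\bigoplus_i\Coker\partial_i$.

\subsection{Notation}
\label{subsec:notation}

The ring $\kk$ is non-zero, commutative, noetherian, and hereditary, so submodules
of projective $\kk$-modules are projective. We write $(-)^*=\Hom_\kk(-,\kk)$, and $A$
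denotes a $\kk$-algebra. The small $\kk$-linear category $Q$ satisfies the standing
assumptions of \cite{HJ26}:
\begin{itemize}
\item The $\kk$-modules $Q(p,q)$ are finitely generated and projective.
\item For each $q$, only finitely many $p$ have $Q(p,q)\neq0$ or $Q(q,p)\neq0$.
\item There is a $\kk$-linear autoequivalence $\BS$ with natural isomorphisms
$Q(q,\BS p)\cong Q(p,q)^*$.
\item There are decompositions $Q(q,q)=\kk\cdot\id_q\oplus\,\fr(q,q)$, with
$\kk\cdot\id_q\cong\kk$, which together with $\fr(p,q)=Q(p,q)$ for $p\neq q$ define
an ideal $\fr$ of $Q$.
\item $\fr^N=0$ for some $N$.
\end{itemize}
Distinct objects are then non-isomorphic, so $\BS$ is an automorphism. The category
$Q^\op$ satisfies the same assumptions, with Serre functor $\BS^{-1}$. We also use
the following notation.
\begin{itemize}
\item ${}_Q\!\Mod$ and $\Mod_Q$ are the categories of covariant and contravariant
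$\kk$-linear functors from $Q$ to $\kk$-modules. A functor is \emph{finite free} if it
is a finite coproduct of representable functors.
\item A \emph{$Q$-shaped diagram}, or just diagram, of $A$-modules is a $\kk$-linear
functor from $Q$ to $A$-modules. A diagram or complex is \emph{over} a class $\cA$ if
its values or terms lie in $\cA$.
\item An object of ${}_Q\!\Mod$ or $\Mod_Q$ is \emph{acyclic} if it has finite
projective dimension. A diagram of $A$-modules is acyclic if the underlying diagram
of $\kk$-modules is.
\item The stalk functors $\Sa{q}=Q(q,-)/\fr(q,-)$ and $\Sb{q}=Q(-,q)/\fr(-,q)$ have
value $\kk$ at $q$ and $0$ elsewhere, and they vanish on morphisms in $\fr$. Thus
$\Sb{q}^*\cong\Sa{q}$.
\item For $X\in{}_Q\!\Mod$ and $Y\in\Mod_Q$ we use the Yoneda isomorphisms
\[
  Q(-,p)\otimes_QX\cong X(p),\qquad
  Y\otimes_QQ(p,-)\cong Y(p)\cong\Hom_{Q^\op}(Q(-,p),Y).
\]
\item The \emph{cokernels} of a chain complex $C$ are the modules
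$\Coker\partial^C_i$ for $i\in\BZ$.
\end{itemize}

\section{Preliminary results}
\label{sec:preliminary}

We begin with the two published results on which the proof depends. As usual,
Gorenstein means that the localisation at each prime has finite self-injective
dimension.

\begin{Theorem}[{\cite[thm.\ 19.5.25]{CFH}; see also Remark \ref{rmk:classic}}]
\label{thm:classic}
For a commutative noetherian ring $A$, conditions \textup{(i)--(iv)} of Theorem
\ref{thm:A} are equivalent when ``$Q$-shaped diagram'' is replaced by ``chain
complex''.
\end{Theorem}

\begin{Theorem}[{\cite[thm.\ 7.1]{HJ22}, applied to $Q$ and $Q^\op$}]
\label{thm:criterion}
An object $X\in{}_Q\!\Mod$ is acyclic if and only if $\Tor^Q_1(\Sb{q},X)=0$ for each
$q$. An object $Y\in\Mod_Q$ is acyclic if and only if $\Ext^1_{Q^\op}(\Sb{q},Y)=0$
for each $q$.
\end{Theorem}

\begin{Setup}
\label{set:cases}
Fix an $A$-module $M$, and let $\cA$, $\Phi$, $\Phi^1$ be given by one row of the
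table.
\[
\begin{array}{lll}
  \cA & \Phi & \Phi^1 \\ \hline
  \text{projective $A$-modules}\qquad & \Hom_A(-,M)\qquad & \Ext^1_A(-,M) \\
  \text{injective $A$-modules} & \Hom_A(M,-) & \Ext^1_A(M,-) \\
  \text{flat $A$-modules} & M\otimes_A- & \Tor^A_1(M,-)
\end{array}
\]
In the second row $A$ is assumed to be left noetherian, and in the third $M$ is a
right module. In each row, $\cA$ is closed under coproducts and direct summands.
\end{Setup}

\begin{Lemma}
\label{lem:shift}
Let $C$ be an acyclic complex over $\cA$. Then $\Phi C$ is acyclic if and only if
$\Phi^1$ vanishes on the cokernels of $C$.
\end{Lemma}

\begin{proof}
In the first and third rows, $\cdots\to C_i\to C_{i-1}$ is a projective or flat
resolution of $\Coker\partial_i$, so $\Phi^1(\Coker\partial_i)$ is the homology of
$\Phi C$ at $\Phi C_i$. In the second row, $C_{i-2}\to C_{i-3}\to\cdots$ is an
injective resolution of $\Coker\partial_i$, so $\Phi^1(\Coker\partial_i)$ is the
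homology at $\Phi C_{i-3}$.
\end{proof}

Put $R=\kk[\eps]/(\eps^2)$. The homology of an $R$-module $D$ is $\Ker\eps/\eps D$,
and $D$ is \emph{acyclic} if this is zero.

\begin{Lemma}
\label{lem:dual}
Let $D$ be an acyclic $R$-module.
\begin{enumerate}
\item If $D$ is projective over $\kk$, then it is projective over $R$.
\item In any case, $D$ has projective dimension at most $1$ over $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): The $\kk$-module $\eps D\subseteq D$ is projective, so $\eps:D\to\eps D$ has a
$\kk$-linear section. Its image $B$ is projective over $\kk$, and
$D=B\oplus\Ker\eps=B\oplus\eps B\cong R\otimes_\kk B$.

(ii): Take an exact sequence $0\to K\to F\to D\to0$ with $F$ free over $R$. Then $K$
is acyclic by the long exact homology sequence, and projective over $\kk$ as a
submodule of $F$. Apply (i).
\end{proof}

\section{Complete projective resolutions}
\label{sec:complete}

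Here we attach to a diagram a family of chain complexes which detects acyclicity,
both of the diagram and of its image under a $\kk$-linear functor.

\begin{Lemma}
\label{lem:resolution}
For each $q$ there is a complex of finite free functors in ${}_Q\!\Mod$,
\[
  \Pa{q}=\cdots\longrightarrow\Pa{q}_1\xrightarrow{\ \partial_1\ }Q(q,-)
  \xrightarrow{\ \partial_0\ }Q(\BS^{-1}q,-)\longrightarrow\Pa{q}_{-2}
  \longrightarrow\cdots,
\]
such that $\Img\partial_1=\fr(q,-)$ and each complex $\Pa{q}(p)$ of $\kk$-modules is
split exact.
\end{Lemma}

\begin{proof}
Call a functor $Z$ finite if $\bigoplus_pZ(p)$ is finitely generated over $\kk$.
Finite free functors are finite, subfunctors of finite functors are finite, and
each finite functor is a quotient of a finite free one. Hence the canonical
surjections onto the stalk functors extend to finite free resolutions
\[
  \cdots\to U_1\to Q(q,-)\to\Sa{q}\to0,\qquad
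  \cdots\to V_1\to Q(-,q)\to\Sb{q}\to0.
\]
At each object $p$, these are right bounded exact complexes of projective
$\kk$-modules, so they split. Apply $(-)^*$ to the second one, use
$Q(-,r)^*\cong Q(\BS^{-1}r,-)$, and splice it to the first one along
$\Sb{q}^*\cong\Sa{q}$.
\end{proof}

Fix such complexes $\Pa{q}$. Applying the lemma to $Q^\op$, fix also complexes
$\Pb{q}$ in $\Mod_Q$. The non-negative part of $\Pb{q}$ is a projective resolution of
$\Sb{q}$. If $X$ is a diagram over $\cA$, then $\Pb{q}\otimes_QX$ is a complex over
$\cA$, since its terms are finite coproducts of values of $X$. By right exactness,
$\Sb{q}\otimes_QX$ is one of its cokernels.

\begin{Lemma}
\label{lem:test}
Let $X$ be a diagram of $A$-modules, and let $\Psi$ be a covariant or contravariant
$\kk$-linear functor from $A$-modules to $\kk$-modules. Then $\Psi X$ is acyclic if
and only if $\Psi(\Pb{q}\otimes_QX)$ is acyclic for each $q$.

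In particular, $X$ is acyclic if and only if each $\Pb{q}\otimes_QX$ is acyclic.
\end{Lemma}

\begin{proof}
Write $T=\Pb{q}$. There is an isomorphism of complexes
\[
  \Psi(T\otimes_QX)\cong
  \begin{cases}
    T\otimes_Q\Psi X & \text{if $\Psi$ is covariant,}\\
    \Hom_{Q^\op}(T,\Psi X) & \text{if $\Psi$ is contravariant.}
  \end{cases}
\]
Indeed, both sides are additive in $T$, and on $Q(-,p)$ both give $\Psi(X(p))$,
naturally in $p$. The homology of the right hand side at the term given by $T_1$ is
$\Tor^Q_1(\Sb{q},\Psi X)$ or $\Ext^1_{Q^\op}(\Sb{q},\Psi X)$. So ``if'' follows from
Theorem \ref{thm:criterion}.

For ``only if'', we show that $T\otimes_QZ$, respectively $\Hom_{Q^\op}(T,Z)$, is
acyclic when $Z$ has finite projective dimension. Both constructions are exact in
$Z$ and preserve coproducts, so we may assume that $Z$ is representable. Now
\[
  T\otimes_QQ(p,-)\cong T(p),\qquad
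  \Hom_{Q^\op}(T,Q(-,\BS p))\cong\Hom_{Q^\op}(T,Q(p,-)^*)\cong T(p)^*,
\]
and $T(p)$ is split exact. For the last statement, let $\Psi$ be the forgetful
functor.
\end{proof}

\section{The functor $\Pa{q}\otimes_R-$}
\label{sec:functor}

We now go from complexes to diagrams.

\begin{Definition}
Regard a chain complex as an $R$-module by taking the coproduct of its terms and
letting $\eps$ act by the differential. Then $\Pa{q}$ becomes a functor from $Q$ to
$R$-modules, whose underlying object of ${}_Q\!\Mod$ is projective. For a complex $C$
of $A$-modules, let $\Pa{q}\otimes_RC$ be the diagram $p\mapsto\Pa{q}(p)\otimes_RC$,
with $A$ acting through $C$.
\end{Definition}

\begin{Proposition}
\label{pro:main}
Let $C$ be an acyclic complex over $\cA$ and put $X=\Pa{q}\otimes_RC$.
\begin{enumerate}
\item $X$ is a diagram over $\cA$.
\item $X$ is acyclic.
\item If $\BS q\neq q$, then each cokernel of $C$ is a direct summand of the
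$A$-module $\Sb{q}\otimes_QX$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $P=\Pa{q}$. Each $P(p)$ is acyclic and projective over $\kk$, hence projective
over $R$ by Lemma \ref{lem:dual}(i).

(i): It follows that $X(p)$ is a direct summand of a coproduct of copies of
$\bigoplus_iC_i$.

(ii): Lemma \ref{lem:dual}(ii) gives a projective resolution $0\to K\to F\to C\to0$
over $R$. Since each $P(p)$ is flat over $R$, the sequence
\[
  0\longrightarrow P\otimes_RK\longrightarrow P\otimes_RF\longrightarrow X
  \longrightarrow0
\]
is exact in ${}_Q\!\Mod$. Its first two terms are direct summands of coproducts of
copies of $P$, so they are projective.

(iii): Consider the complex $\bar P=\Sb{q}\otimes_QP$, with differential
$\bar\partial$. We have $\bar P_0=\Sb{q}(q)=\kk$. The components of $\partial_1$ are
given by morphisms in $\fr$, so $\bar\partial_1=0$. Since
$\bar P_{-1}=\Sb{q}(\BS^{-1}q)=0$, also
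\begin{equation}
\label{equ:zero}
  \bar\partial_0=0.
\end{equation}
Hence $\bar P_0=R/\eps R$ is a direct summand of the $R$-module $\bar P$. Therefore
\[
  (R/\eps R)\otimes_RC\cong\bigoplus_i\Coker\partial^C_i
\]
is a direct summand of $\bar P\otimes_RC\cong\Sb{q}\otimes_QX$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
\label{sec:proof}

Both theorems come from the next comparison, in which $A$ need not be commutative.
For projective modules it recovers \cite[thm.\ A]{Liang}.

\begin{Theorem}
\label{thm:transfer}
In Setup \ref{set:cases}, consider the following statements.
\begin{enumerate}
\item $\Phi C$ is acyclic for each acyclic chain complex $C$ over $\cA$.
\item $\Phi X$ is acyclic for each acyclic $Q$-shaped diagram $X$ over $\cA$.
\end{enumerate}
Then \textup{(i)} implies \textup{(ii)}. The converse holds if $\BS q\neq q$ for some
$q$.
\end{Theorem}

\begin{proof}
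(i)$\Rightarrow$(ii): Let $X$ be an acyclic diagram over $\cA$. By Lemma
\ref{lem:test}, each $\Pb{p}\otimes_QX$ is an acyclic complex over $\cA$. So each
$\Phi(\Pb{p}\otimes_QX)$ is acyclic by (i), and $\Phi X$ is acyclic by Lemma
\ref{lem:test} again.

(ii)$\Rightarrow$(i): Let $C$ be an acyclic complex over $\cA$. By Proposition
\ref{pro:main}, $X=\Pa{q}\otimes_RC$ is an acyclic diagram over $\cA$, so $\Phi X$ is
acyclic by (ii). Lemma \ref{lem:test} shows that the complex $\Pb{q}\otimes_QX$ over
$\cA$ is acyclic and stays so under $\Phi$. By Lemma \ref{lem:shift}, $\Phi^1$
vanishes on its cokernel $\Sb{q}\otimes_QX$. By Proposition \ref{pro:main}(iii),
$\Phi^1$ then vanishes on the cokernels of $C$, so $\Phi C$ is acyclic by Lemma
\ref{lem:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:transfer} with $M=L$ or $M=J$, each of (ii), (iii), and (iv) is
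equivalent to its counterpart for chain complexes. Apply Theorem \ref{thm:classic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The ring $\kk$ is a finite product of hereditary domains. Its primitive idempotents
decompose $A$, the $\Hom$ modules of $Q$, and all diagrams, and conditions (i)--(iv)
can be checked in each factor. So we may assume that $\kk$ is a domain. As the
modules $Q(p,q)$ are torsion free, the condition in the theorem then says
$\fr\neq0$.

Suppose that $0\neq f\in\fr(q,p)$. The hypothesis $\BS q\neq q$ was used only to
obtain Equation \eqref{equ:zero}, so it is enough to prove that equation when
$\BS q=q$. In this case $\partial_0$ is precomposition with a morphism
$\alpha\id_q+\rho$, where $\alpha\in\kk$ and $\rho\in\fr(q,q)$, and $\bar\partial_0$ is
multiplication by $\alpha$. Since $f$ lies in $\Img\partial_1$, we have
$\partial_0(f)=0$, that is, $f\rho=-\alpha f$. Hence $(-\alpha)^Nf=f\rho^N=0$, and
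$\alpha=0$.

Suppose that $\fr=0$. Then an object of ${}_Q\!\Mod$ or $\Mod_Q$ is just a family of
$\kk$-modules, so it has projective dimension at most $1$. Thus (ii)--(iv) hold for
every $A$. But (i) fails for $A=\kappa[x,y]/(x,y)^2$, where $\kappa$ is a residue
field of $\kk$; compare \cite[exa.\ 3.16]{Liang}.
\end{proof}

\begin{Remark}
\label{rmk:classic}
In Theorem \ref{thm:classic}, the implications from (i) to the other conditions are
also contained in \cite[thm.\ 1.1]{CK}. For the reader's convenience, here is a
proof of the three converses which needs no restriction on the Krull dimension. It
uses a test complex, in the spirit of \cite{IK} and \cite{CV}.

Let $\fm$ be a maximal ideal, $\kappa=A/\fm$, and
$\mu_i=\dim_\kappa\Ext^i_A(\kappa,A)$. Take a resolution $F$ of $\kappa$ by finitely
generated free modules and put $F^\vee=\Hom_A(F,A)$. Since $\RHom_A(\kappa,A)$ is
represented by a complex of $\kappa$-vector spaces,
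$F^\vee\simeq\bigoplus_i\Sigma^{-i}\kappa^{\mu_i}$ in the derived category. Let $C$ be
the cone of a semiprojective resolution $G\to F^\vee$. It is an acyclic complex of
projective modules. If (ii) holds, then $\Hom_A(C,A)$ is acyclic, so
\[
  \kappa\simeq\Hom_A(F^\vee,A)\simeq\Hom_A(G,A)
  \simeq\prod_i\Sigma^i\RHom_A(\kappa,A)^{\mu_i}.
\]
Let $E$ be the injective hull of $\kappa$. If (iv) holds, then $E\otimes_AC$ is
acyclic. The same follows from (iii), applied to the acyclic complex
$\Hom_\BZ(C,\mathbb{Q}/\BZ)$ of injective modules. In these cases
\[
  \kappa\simeq\Hom_A(F,E)\cong E\otimes_AF^\vee\simeq E\otimes_AG
  \simeq\bigoplus_i\Sigma^{-i}(E\otimes^{\mathrm L}_A\kappa)^{\mu_i}.
\]
Since $\kappa$ is simple, either display forces $\sum_i\mu_i=1$. Thus $A_\fm$ has
finite self-injective dimension for each $\fm$, and $A$ is Gorenstein.
\end{Remark}

\end{document}
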